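\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ket}[1]{\ensuremath{|#1\rangle}}
\newcommand{\bra}[1]{\ensuremath{\langle #1|}}
\newcommand{\scprod}[2]{\ensuremath{\langle #1 | #2 \rangle}}
\newcommand{\nm}{\mathrel{|\mkern-3mu\sim}}
\newcommand{\fa}{\mathsf{f}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Logic of Collapse in Semantic Space: a complete and tractable account of context effects in practical reasoning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Someone who hears that Tweety is a bird expects Tweety to fly, and gives up the expectation on learning that Tweety is a penguin. The field of non-monotonic reasoning (NMR) describes such behaviour by rules on symbols~\cite{KLM}. G\"ardenfors~\cite{Gar} argues that it originates lower down, at a level of cognition where concepts have a geometry. Bruza and Cole~\cite{BC} turned this view into a computational proposal. A word is a vector in a semantic space built from text, and a context acts on it as a measurement acts on a state in quantum mechanics (QM). The meaning of the word collapses, and its associations change. Their example is ``Reagan'', which in the context of ``Iran'' becomes associated with ``arms'' and ``scandal''.

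Bruza and Cole supported the proposal with illustrations. They left open how collapse is connected to NMR at the symbolic level, and what its logic is. Without an answer, one cannot tell which context effects the proposal explains and which it forbids. Nor can one compute what follows from a given stock of defaults.

Part of the answer is known. Engesser and Gabbay~\cite{EG} showed that a quantum state defines a non-monotonic consequence relation. Lehmann~\cite{Leh02} proved that such relations obey the Loop rule of Kraus, Lehmann and Magidor~\cite{KLM}. He asked whether every logic obeying Loop arises in this way, or whether quantum logics have further properties. Lehmann, Engesser and Gabbay~\cite{LEG} found a law, Interference, for successive measurements. Lehmann~\cite{Leh24} later gave a calculus of successive measurements which is complete for an abstract class of algebras, and sound for Hilbert space. We know of no earlier set of rules for collapse that is complete for Hilbert space itself, even for a single context. There is also reason to doubt that one could be put to use, since Fritz~\cite{Fri} proved that entailment between statements about spans and orthogonality is undecidable.

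Other work approaches collapse from the numerical side. The statistics of successive projective measurements can be described by semidefinite programs~\cite{BMKG}, and particular combinations of order effects and repeatable answers are known to be impossible for them~\cite{KBDB}. In language, subspaces have been used to model connectives~\cite{Wid}, and further rules for updating meanings have been proposed~\cite{BWW,CM}.

This article determines the logic of collapse for arbitrary finite sequences of contexts. Its language covers defaults, strict rules, orthogonality, and comparisons between strengths of association. The results are as follows.

\subsubsection*{The effects that collapse can produce}
A finite table of defaults and association strengths is produced by collapse, up to raising the strengths to a common power, if and only if it meets four elementary conditions (Theorem~\ref{thm:rep}).

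\subsubsection*{A complete and tractable logic}
A short list of rules, whose centrepiece is a Loop rule for \emph{pairs} of states, is sound and complete for collapse. Consistency and entailment are decidable in polynomial time. Every consistent finite set of statements has a real model of linear dimension (Theorem~\ref{thm:main} and Corollary~\ref{cor:sat}).

\subsubsection*{Lehmann's question}
Every logic on a given language that obeys Inclusion and Loop is a quantum logic if and only if the language is finite (Theorem~\ref{thm:leh}).

\subsubsection*{Realization in text}
Every consistent finite set of statements holds in the semantic space of some corpus, with the word vectors and context matrices of Bruza and Cole (Theorem~\ref{thm:hal}). Semantic space therefore has exactly the logic of Hilbert space in this language.

\section{Semantic space: words, contexts and histories}

The semantic space used in~\cite{BC} is the Hyperspace Analogue to Language (HAL)~\cite{LB}. Fix a window length $l$. Whenever a word $u$ occurs $d\le l$ places after a word $w$ in a document, the entry $H[u,w]$ of a matrix $H$ is increased by $l+1-d$. The semantic space is the symmetric matrix $S=H+H^T$.

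As is common, we select a set $W$ of basis words to serve as dimensions. The vector $\ket v$ of a word $v$ is its column of $S$, restricted to $W$. The matrix $S_a$ of a word $a$ is accumulated in the same way as $S$, but only over the text windows centred on $a$, and is restricted to $W\times W$. Windows do not cross document boundaries.

\subsection{Which operators should stand for contexts?}

In~\cite{BC} the context $a$ sends $\ket v$ to a multiple of $M_a\ket v$, where $M_a$ may be any Hermitian operator. A natural symbolic reading is that the new state supports $b$ when it lies in the range of $M_b$. At this level of generality there is no logic to be found, even if the operators are required to be positive.

\begin{proposition}
Let $R$ be any reflexive relation on a finite set of words. There are a vector $\ket v$ and positive semidefinite operators $M_a$ such that $M_a\ket v$ lies in the range of $M_b$ exactly when $aRb$.
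\end{proposition}

\begin{proof}
Take orthonormal vectors $\ket{e_a}$, and put $\ket v=\sum_a\ket{e_a}$ and $V_b=\spn\{\ket{e_a}:aRb\}$. Let $Q_b$ project onto the vectors of $V_b$ orthogonal to $\ket v$. The operator $M_b=\ket{e_b}\bra{e_b}+Q_b$ has range $V_b$ and sends $\ket v$ to $\ket{e_b}$.
\end{proof}

We therefore represent contexts by orthogonal projectors, as Aerts and Gabora do~\cite{AG}. These are also the only Hermitian operators for which $\sqrt{\bra vM\ket v}$, the normalizing factor in~\cite{BC}, is always the length of $M\ket v$. In HAL one may take the projector onto the range of $S_a$. The range can have any dimension, so collapse may be partial and leave several senses in play.

\subsection{Models and statements}

Let $L$ be a finite set of \emph{context words}, including a symbol $\fa$ for absurdity. A \emph{context} is a subset $A$ of $L$, whose words are presented together. A \emph{history} $\sigma=vA_1\ldots A_m$, with $m\ge0$, consists of a \emph{head word} $v$ and the contexts in which it is successively seen.

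A \emph{model} is a real or complex Hilbert space of any dimension, with a vector $\ket v$ for each head word and a closed subspace $V_a$ for each $a\in L$. We require $V_\fa=\{0\}$. Let $V_A=\bigcap_{a\in A}V_a$, where $V_\emptyset$ is the whole space, and let $P_A$ project onto $V_A$. The state reached by a history is
\[
\ket{vA_1\ldots A_m}=P_{A_m}\cdots P_{A_1}\ket v .
\]
States are not normalized. The \emph{overlap} of two histories is $[\sigma,\tau]=|\scprod\sigma\tau|$. A \emph{term} is either $0$ or an expression $[\sigma,\tau]$, which we identify with $[\tau,\sigma]$. There are four kinds of \emph{statement}:
\begin{itemize}
\item a \emph{default} $\sigma\nm b$, true when $\ket\sigma\in V_b$;
\item a \emph{strict rule} $A\to b$, true when $V_A\subseteq V_b$;
\item an \emph{exclusion} $A\perp A'$, true when $V_A$ is orthogonal to $V_{A'}$;
\item a \emph{comparison} $e\preceq e'$ of terms, true when the value of $e$ is at most that of $e'$.
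\end{itemize}
The sets in strict rules and exclusions are nonempty. We write $\sigma\nm A$ for all the defaults $\sigma\nm a$ with $a\in A$, and $e\approx e'$ for the two comparisons $e\preceq e'$ and $e'\preceq e$.

The default $\sigma\nm\fa$ says that $\sigma$ is impossible. For a unit head vector, $[\sigma,\sigma]$ is the probability that all the measurements in $\sigma$ succeed. If the head word $w$ stands for a coordinate axis, $[\sigma,w]$ is the strength with which $\sigma$ is associated with $w$. Comparisons can thus express that ``Reagan'' in the context of ``Iran'' is more strongly associated with ``arms'' than with ``budget''.

Mixed states are already covered. Suppose $v$ is given by a density matrix $\rho$, which collapses to $P_A\rho P_A$ and supports $b$ when its range lies in $V_b$. Pass to the Hilbert space of Hilbert--Schmidt operators. Take $\ket v=\rho^{1/2}$, and replace $V_a$ by the space of operators with range in $V_a$. Projection is then left multiplication by $P_A$, and the defaults, strict rules, exclusions and probabilities are unchanged.

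\section{Context effects in semantic space}

Since projectors are Hermitian, every model satisfies
\begin{equation}\label{eq:shift}
\scprod{\sigma A}{\tau}=\bra\sigma P_A\ket\tau=\scprod\sigma\tau
\qquad\text{whenever }\tau\nm A .
\end{equation}
In words, a context does not change the overlap with a state which already supports that context. We show that this identity and the Cauchy--Schwarz inequality account for essentially all the constraints on context effects.

\subsection{Tables of context effects}

Let $\Sigma$ be a finite set of histories which is \emph{prefix closed}, meaning that it contains $\sigma$ whenever it contains $\sigma A$. A \emph{table} $(C,k)$ assigns a set $C(\sigma)\subseteq L$ to each $\sigma\in\Sigma$, and a number $k(\sigma,\tau)=k(\tau,\sigma)\ge0$ to each pair. The table of a model has $C(\sigma)=\{b:\sigma\nm b\}$ and $k(\sigma,\tau)=[\sigma,\tau]$.

Call $\sigma$ \emph{live} if $k(\sigma,\sigma)>0$. For live $\sigma$ and $\tau$, define the cosine
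\[
\gamma(\sigma,\tau)=\frac{k(\sigma,\tau)}{\sqrt{k(\sigma,\sigma)\,k(\tau,\tau)}} .
\]
Let $\Theta$ be a set of strict rules and exclusions. A table is \emph{admissible} for $\Theta$ if the following hold for all histories in $\Sigma$.
\begin{itemize}
\item[(T1)] $A\subseteq C(\sigma A)$. If $A\to b$ is in $\Theta$ and $A\subseteq C(\sigma)$, then $b\in C(\sigma)$.
\item[(T2)] If $A\subseteq C(\tau)$, then $k(\sigma A,\tau)=k(\sigma,\tau)$. If $A\perp A'$ is in $\Theta$, $A\subseteq C(\sigma)$ and $A'\subseteq C(\tau)$, then $k(\sigma,\tau)=0$.
\item[(T3)] If $\sigma$ is live, then $\fa\notin C(\sigma)$. Otherwise $C(\sigma)=L$.
\item[(T4)] $k(\sigma,\tau)^2\le k(\sigma,\sigma)k(\tau,\tau)$. If $\sigma,\tau$ are live and $\gamma(\sigma,\tau)=1$, then $C(\sigma)=C(\tau)$ and $\gamma(\sigma,\pi)=\gamma(\tau,\pi)$ for all live $\pi$.
\end{itemize}

\subsection{Bridging tables and Hilbert space}

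Write $k^t$ for the result of raising every entry of $k$ to the power $t>0$. This operation preserves the order of overlaps, of cosines, and of the conditional probabilities $k(\sigma A,\sigma A)/k(\sigma,\sigma)$.

\begin{theorem}\label{thm:rep}
The following are equivalent.
\begin{itemize}
\item[(i)] $(C,k)$ is admissible for $\Theta$.
\item[(ii)] For some $t>0$, $(C,k^t)$ is the table of a model of $\Theta$.
\item[(iii)] For all sufficiently large $t$, $(C,k^t)$ is the table of a real model of $\Theta$ of dimension at most $|\Sigma|$.
\end{itemize}
In (iii), each $V_a$ can be taken to be the span of the states $\ket\sigma$ with $a\in C(\sigma)$. If $k$ is rational and $t$ is a multiple of $4$, these states can also be written as vectors with nonnegative rational entries in some $\mathbb R^W$ with $W$ finite.
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii). The table of a model satisfies (T1) and (T3) by definition, and (T2) by~\eqref{eq:shift} and the meaning of exclusion. It satisfies (T4) by the Cauchy--Schwarz inequality, in which equality for nonzero vectors means that they are proportional. All four conditions are unaffected by taking powers, so (ii) implies (i).

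Assume (i). By (T4), the relation $\gamma(\sigma,\tau)=1$ is an equivalence on the live histories, and $C$ and $\gamma$ depend only on its classes. Number the classes $1,\ldots,n$. Since $\gamma(i,j)<1$ for $i\ne j$, all sufficiently large $t$ satisfy
\[
\delta_i=1-\sum_{j\ne i}\gamma(i,j)^t>0\qquad(i=1,\ldots,n).
\]
Take one coordinate for each class $i$, and one for each pair $\{i,j\}$ of distinct classes. Let $u_i$ have the entry $\sqrt{\delta_i}$ at $i$, the entry $\gamma(i,j)^{t/2}$ at each $\{i,j\}$, and zeros elsewhere. Then $\scprod{u_i}{u_j}=\gamma(i,j)^t$ for all $i$ and $j$. The $u_i$ are linearly independent, because each has a coordinate of its own. Their span is the space of our model.

Put $x_\sigma=k(\sigma,\sigma)^{t/2}u_i$ if $\sigma$ lies in class $i$, and $x_\sigma=0$ if $\sigma$ is not live. Then
\begin{equation}\label{eq:gram}
\scprod{x_\sigma}{x_\tau}=k(\sigma,\tau)^t .
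\end{equation}
When one of the histories is not live, this holds because (T4) gives $k(\sigma,\tau)=0$. Now define $\ket v=x_v$ for head words in $\Sigma$, and $V_a=\spn\{u_i:a\in C(i)\}$. By (T3), $V_\fa=\{0\}$. Linear independence gives
\begin{equation}\label{eq:meet}
V_A=\spn\{u_i:A\subseteq C(i)\}=\spn\{x_\tau:A\subseteq C(\tau)\} .
\end{equation}
Together with (T3), it also shows that $x_\sigma\in V_b$ exactly when $b\in C(\sigma)$.

Let $\sigma A\in\Sigma$. By (T1), $x_{\sigma A}\in V_A$. By (T2), \eqref{eq:gram} and~\eqref{eq:meet}, the vector $x_\sigma-x_{\sigma A}$ is orthogonal to $V_A$. Hence $x_{\sigma A}=P_Ax_\sigma$, and $x_\sigma=\ket\sigma$ throughout $\Sigma$ by induction on length. The model therefore has the table $(C,k^t)$. In view of~\eqref{eq:meet}, it satisfies the strict rules of $\Theta$ by (T1), and the exclusions by (T2).

Finally, let $k$ be rational and $t$ a multiple of $4$. Then $\gamma(i,j)^{t/2}$, $k(\sigma,\sigma)^{t/2}$ and $\delta_i$ are rational. Write $\delta_i=p/q$ with positive integers $p,q$. Replace the coordinate $i$ by $pq$ coordinates, at each of which $u_i$ has the entry $1/q$. No scalar product changes.
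\end{proof}

The power cannot be dispensed with. Three unit vectors cannot have the overlaps $0.9$, $0.9$ and $0$, by Bessel's inequality, although (T4) allows these values.

That minors of order two control semidefiniteness after taking large powers is known from tropical geometry~\cite{Yu,BRST}. The vectors $u_i$ come from the standard factorization of a diagonally dominant matrix~\cite{Kay}. The additional observation here is that, once the cases of equality are handled, this device respects projections and intersections of subspaces.

\section{Quantum collapse and non-monotonic reasoning}

A reasoner is seldom given a full table. More often there are a few defaults and comparisons, and the task is to find what follows from them. We now eliminate the numbers from Theorem~\ref{thm:rep} and obtain rules that work on such partial information.

\subsection{Formalizing the logic of collapse}

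The rules use one auxiliary judgement, $\sigma\equiv\tau$, which we identify with $\tau\equiv\sigma$. It is true when $\ket\sigma=\theta\ket\tau$ for a scalar $\theta$ of modulus $1$. All histories in the rules range over a fixed prefix closed set $\Sigma$.

\begin{description}
\item[Order.] The relation $\preceq$ is reflexive and transitive, and $0\preceq e$.
\item[Success.] $\sigma A\nm A$.
\item[Weakening.] From $\sigma\nm A$ and $A\to b$, infer $\sigma\nm b$.
\item[Shift.] From $\tau\nm A$, infer $[\sigma A,\tau]\approx[\sigma,\tau]$.
\item[Exclusion.] From $\sigma\nm A$, $\tau\nm A'$ and $A\perp A'$, infer $[\sigma,\tau]\preceq0$.
\item[Absurdity.] From $\sigma\nm\fa$, infer $[\sigma,\tau]\preceq0$. From $[\sigma,\sigma]\preceq0$, infer $\sigma\nm L$.
\item[Substitution.] From $\sigma\equiv\tau$, infer $[\sigma,\pi]\approx[\tau,\pi]$. From $\sigma\equiv\tau$ and $\sigma\nm b$, infer $\tau\nm b$.
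\item[Pair Loop.] Let $I$ be a finite nonempty set. Let $p,q:I\to I$ be maps such that every index can be reached from every other by applying $p$ and $q$. From
\[
[\sigma_i,\sigma_i]\preceq[\sigma_{p(i)},\tau_{p(i)}]
\quad\text{and}\quad
[\tau_i,\tau_i]\preceq[\sigma_{q(i)},\tau_{q(i)}]
\qquad\text{for all }i\in I,
\]
infer $\sigma_i\equiv\tau_i$ for all $i\in I$.
\end{description}

We call $[\sigma,\sigma]$ and $[\tau,\tau]$ the \emph{diagonals} of $[\sigma,\tau]$. With a single index, Pair Loop says that two states coincide, up to phase, when their overlap is at least as large as both its diagonals.

\begin{lemma}\label{lem:sound}
In every model, each rule leads from true premises to true conclusions.
\end{lemma}

\begin{proof}
Shift is~\eqref{eq:shift}, and the other rules are immediate except for Pair Loop. Let $m$ be the largest of the values $[\sigma_i,\tau_i]$, and let $i$ attain it. By the premises, both diagonals of $[\sigma_i,\tau_i]$ are at most $m$. Hence
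\[
m^2\le[\sigma_i,\sigma_i]\,[\tau_i,\tau_i]\le m^2 .
\]
So both diagonals equal $m$, and equality in the Cauchy--Schwarz inequality gives $\sigma_i\equiv\tau_i$. The premises now force $p(i)$ and $q(i)$ to attain $m$ as well. Since every index is reachable from $i$, the argument applies to all of them.
\end{proof}

\subsection{Example: ``Reagan'' in the contexts of ``Iran'' and ``arms''}

Let $v$ be ``Reagan'', and let $a$ and $b$ be ``Iran'' and ``arms''. We omit the braces around one-word contexts. The histories $\sigma=vab$ and $\tau=vba$ may in general support different defaults. Suppose, however, that in each of them the earlier context survives the later one, so that $\sigma\nm a$ and $\tau\nm b$. By Success, both histories support both words. Four uses of Shift give
\[
[\sigma,\sigma]\approx[va,\sigma]\approx[v,\sigma]\approx[vb,\sigma]\approx[\tau,\sigma],
\]
and symmetrically $[\tau,\tau]\approx[\sigma,\tau]$. Pair Loop yields $\sigma\equiv\tau$. We have derived the law
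\begin{equation}\label{eq:order}
\text{from } vab\nm a,\quad vba\nm b \quad\text{and}\quad vab\nm c,\quad\text{infer } vba\nm c .
\end{equation}
The order of two contexts can matter only if, in one of the two orders, the earlier context is lost. This is a qualitative relative of the obstruction found in~\cite{KBDB}.

The known laws are derived in the same way. Interference~\cite{LEG} says that $v\nm a$ and $vba\nm b$ imply $vb\nm a$. With $\sigma=vb$ and $\tau=vba$, Shift gives
\[
[\sigma,\sigma]\approx[\sigma,v]\approx[\tau,v]\approx[\tau,\sigma]\approx[\tau,\tau],
\]
so $\sigma\equiv\tau$. Loop, called L-Cumulativity in~\cite{LEG}, concerns histories $\sigma_i=vA_i$ with $\sigma_{i+1}\nm A_i$, the indices being cyclic. Here Shift gives $[\sigma_i,\sigma_{i+1}]\approx[v,\sigma_{i+1}]\approx[\sigma_{i+1},\sigma_{i+1}]$. Pair Loop applies with $\tau_i=\sigma_{i+1}$, $p(i)=i-1$ and $q(i)=i$, and it identifies all the $\sigma_i$.

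Law~\eqref{eq:order} does not follow from idempotence, Interference and Loop. Following~\cite{LEG}, regard a word as an idempotent map on states, supported at its fixed points. Take the states $0,\ldots,4$. Let $a$ send $0\mapsto1$ and $2\mapsto3$, let $b$ send $0\mapsto2$ and $1\mapsto4$, and let both fix the remaining states. Let $c$ send every state to $4$. Each map sends each of the three sets of fixed points into itself, so Interference holds. Whenever $\alpha(x)$ is fixed by $\beta$ we have $\beta(x)\le\alpha(x)$, so Loop holds. Yet $b(a(0))=4$ and $a(b(0))=3$ both support $a$ and $b$, and only the first supports $c$.

\subsection{Example: Tweety and the orthogonality of senses}

Let $v$ be ``Tweety'', $\sigma=v\{\text{bird}\}$ and $\tau=v\{\text{penguin}\}$. Assume
\[
\{\text{penguin}\}\to\text{bird},\qquad \sigma\nm\text{flies},\qquad \tau\nm\text{grounded}.
\]
Suppose the conflict between flying and being grounded is expressed by the exclusion $\{\text{flies}\}\perp\{\text{grounded}\}$. Since $\tau$ supports both ``penguin'' and ``bird'', Shift and Exclusion give
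\[
[\tau,\tau]\approx[v,\tau]\approx[\sigma,\tau]\preceq0 .
\]
Hence $\tau\nm\fa$, and Tweety cannot be a penguin at all.

If the conflict is expressed by $\{\text{flies},\text{grounded}\}\to\fa$ instead, the difficulty disappears. In $\mathbb R^2$, take $\ket v=(1,1)$ and let ``bird'' be the whole plane. Let ``flies'' be the line through $(1,1)$, and let ``penguin'' and ``grounded'' both be the line through $(1,0)$.

Bruza and Cole counted the non-orthogonality of senses among the weak points of the analogy with QM. The example shows that it is needed: an exception can override a default only if the two outcomes are not orthogonal. This agrees with Lehmann's finding that the orthogonal complement is not a proper negation~\cite{Leh02}.

\subsection{Completeness and the cost of inference}

To build a model we must assign strengths to the terms. The next lemma shows that a missing use of Pair Loop is the only obstacle. Its greedy procedure is of the kind used for AND/OR precedence constraints~\cite{MSS}. Given a set $D$ of judgements, call the term $[\sigma,\tau]$ \emph{split} if $\sigma\equiv\tau$ is not in $D$.

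\begin{lemma}\label{lem:rank}
Let $D$ be closed under all the rules except possibly Pair Loop. In polynomial time one can find either an instance of Pair Loop with its premises in $D$ and a conclusion outside $D$, or a map $r$ from terms to nonnegative integers such that:
\begin{itemize}
\item[(R1)] $r(0)=0$; if $e\preceq e'$ is in $D$, then $r(e)\le r(e')$; and $r(e)=r(e')$ only if $e\approx e'$ is in $D$;
\item[(R2)] every split term has a diagonal whose rank $r$ is strictly greater than its own.
\end{itemize}
\end{lemma}

\begin{proof}
The comparisons in $D$ partially order the $\approx$-classes of terms, and the class of $0$ is least. We remove the classes one at a time. A class may be removed if it is maximal among those remaining, and each of its split terms has a diagonal in a class already removed.

Suppose all the classes are removed. The class of $0$ goes last. Number the classes $0,1,2,\ldots$ in reverse order of removal, and let $r(e)$ be the number of the class of $e$. Then (R1) and (R2) hold.

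Suppose the process stops early, and let $J$ be the set of maximal remaining classes. Each $i\in J$ contains a split term $[\sigma_i,\tau_i]$ whose diagonals both lie in remaining classes. Every remaining class lies below a member of $J$. So we can choose $p(i),q(i)\in J$ such that the two premises of Pair Loop for $i$ are in $D$. Let $I$ be a strongly connected component, with no outgoing edges, of the graph with edges from $i$ to $p(i)$ and $q(i)$. Restricting to $I$ gives an instance of Pair Loop. Its conclusions lie outside $D$, because the chosen terms are split.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite set of statements, and let $\Sigma$ be a finite prefix closed set containing its histories. The judgements over $\Sigma$ derivable from $\Gamma$ are true in every model of $\Gamma$, and they can be computed in polynomial time. Moreover, $\Gamma$ has a real model of dimension at most $|\Sigma|$ in which, for histories in $\Sigma$:
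\begin{itemize}
\item[(a)] a default is true if and only if it is derivable;
\item[(b)] if $e\preceq e'$ is derivable and $e'\preceq e$ is not, then the value of $e$ is strictly less than that of $e'$.
\end{itemize}
In particular, a default follows from $\Gamma$ if and only if it is derivable.
\end{theorem}

\begin{proof}
Truth in every model follows from Lemma~\ref{lem:sound}. Starting from $\Gamma$, close under the rules other than Pair Loop. These have only polynomially many instances. Apply Lemma~\ref{lem:rank}. If it returns an instance of Pair Loop, add the conclusions and repeat. Each repetition adds a judgement $\sigma\equiv\tau$, so there are at most $|\Sigma|^2$ of them. We end with a set $D\supseteq\Gamma$ of derivable judgements and a map $r$ satisfying (R1) and (R2).

Define a table by $C(\sigma)=\{b:(\sigma\nm b)\in D\}$ and
\[
k(\sigma,\tau)=
\begin{cases}
0&\text{if }r([\sigma,\tau])=0,\\
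2^{2^{s}}&\text{if }r([\sigma,\tau])=s\ge1 .
\end{cases}
\]
We check that it is admissible for the strict rules and exclusions in $\Gamma$. Condition (T1) follows from Success and Weakening. Using (R1), condition (T2) follows from Shift and Exclusion, and (T3) follows from Absurdity. For (T4) there are three cases.
\begin{itemize}
\item If $\sigma\equiv\tau$ is in $D$, Substitution gives $C(\sigma)=C(\tau)$ and $k(\sigma,\pi)=k(\tau,\pi)$ for all $\pi$. In particular $k(\sigma,\sigma)=k(\sigma,\tau)=k(\tau,\tau)$, and (T4) holds.
\item If $\sigma$ or $\tau$ is not live, Absurdity gives $k(\sigma,\tau)=0$, and (T4) holds.
\item Otherwise $[\sigma,\tau]$ is split and both histories are live. We claim that $\gamma(\sigma,\tau)<1$. This is clear if the term has rank $0$. If it has rank $s\ge1$, then by (R2) one diagonal has rank at least $s+1$, while the other has rank at least $1$. Therefore
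\[
k(\sigma,\sigma)k(\tau,\tau)\ge4\cdot2^{2^{s+1}}>k(\sigma,\tau)^2 .
\]
\end{itemize}

Theorem~\ref{thm:rep} now provides a real model of dimension at most $|\Sigma|$ with table $(C,k^t)$. Its true defaults over $\Sigma$ are those in $D$, and its overlaps are ordered exactly as their ranks are. It is thus a model of $\Gamma$, and it satisfies (a) and (b) with ``in $D$'' in place of ``derivable''.

It remains to see that $D$ is closed under Pair Loop. If the premises of an instance are in $D$, they are true in the model, and so are its conclusions $\sigma_i\equiv\tau_i$. Then $[\sigma_i,\tau_i]$ has the same value, and hence the same rank, as both its diagonals. By (R2) it is not split. So $D$ contains every derivable judgement.
\end{proof}

The procedure never computes the large numbers $k(\sigma,\tau)$. It also handles negative information, such as the withdrawal of a default or a strict inequality between associations.

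\begin{corollary}\label{cor:sat}
It is decidable in polynomial time whether a finite set of statements and negated statements has a model. If it has one, it has a real model whose dimension is at most linear in the length of the input. Entailment of a statement from such a set is also decidable in polynomial time.
\end{corollary}

\begin{proof}
Replace each negated rule $\neg(A\to b)$ by $w\nm A$ and $\neg(w\nm b)$, where $w$ is a new head word. Replace each $\neg(A\perp A')$ by $w\nm A$, $w'\nm A'$ and $\neg([w,w']\preceq0)$, where $w,w'$ are new. For each negated comparison $\neg(e'\preceq e)$, add its consequence $e\preceq e'$. These steps preserve satisfiability, and a model of the new set is a model of the old.

Let $\Gamma$ be the set of unnegated statements now present, and let $\Sigma$ consist of all prefixes of the histories mentioned. If a statement which occurs negated is derivable from $\Gamma$, there is no model. If none is, the model of Theorem~\ref{thm:main} satisfies all the negations, by (a) and (b). To decide entailment, add the negation of the conclusion.
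\end{proof}

\subsection{A single context: Lehmann's question}

Lehmann~\cite{Leh02} considers one state and one context. His language $L$ is any nonempty set, possibly infinite, with no distinguished absurdity. An operation $C:2^L\to2^L$ is a \emph{quantum logic} if there are a vector $h$ and closed subspaces $V_a$ of a Hilbert space such that
\[
b\in C(A)\iff P_Ah\in V_b .
\]
It is an \emph{L-logic} if it satisfies the following two conditions.
\begin{description}
\item[Inclusion.] $A\subseteq C(A)$.
\item[Loop.] If $A_i\subseteq C(A_{i+1})$ for all $i$ modulo $n$, then all the $C(A_i)$ are equal.
\end{description}
He proved that quantum logics are L-logics, and asked about the converse.

\begin{theorem}\label{thm:leh}
Every L-logic on $L$ is a quantum logic if and only if $L$ is finite. On every infinite $L$ there is an L-logic which agrees with no quantum logic even on premise sets of at most two elements.
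\end{theorem}

\begin{proof}
Let $L$ be finite, and call the values of $C$ \emph{theories}. As in~\cite{Leh02}, write $T\le T'$ when $T=C(A)$ for some $A\subseteq T'$. By Loop, this relation has no cycle through distinct theories. So there is a bijection $g$ from the theories to $\{1,\ldots,n\}$ such that $T\le T'$ implies $g(T')\le g(T)$.

Let $x_T\in\mathbb R^n$ have ones in its first $g(T)$ coordinates and zeros elsewhere. These vectors form a basis, and $\scprod{x_T}{x_{T'}}=\min(g(T),g(T'))$. Put $h=x_{C(\emptyset)}$ and $V_a=\spn\{x_T:a\in T\}$. Then $V_A=\spn\{x_T:A\subseteq T\}$, which contains $x_{C(A)}$ by Inclusion. If $A\subseteq T$, then $C(A)\le T$ and $C(\emptyset)\le T$, so
\[
\scprod{x_{C(A)}}{x_T}=g(T)=\scprod h{x_T} .
\]
Hence $P_Ah=x_{C(A)}$, and this vector lies in $V_b$ exactly when $b\in C(A)$. (If distinct words must have distinct subspaces, add a new orthogonal axis to each $V_a$. No vector $P_Ah$ changes.)

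Now let $L$ be infinite, and choose distinct elements $a,b,c,p_1,p_2,\ldots$ of it. Put
\[
T_n=\begin{cases}\{a,c,p_1,\ldots,p_n\}&n\text{ even},\\ \{b,c,p_1,\ldots,p_n\}&n\text{ odd},\end{cases}
\qquad T_\infty=\{a,b,p_1,p_2,\ldots\}.
\]
Let $C(A)$ be the first set containing $A$ in the well-ordered list $T_1,T_2,\ldots,T_\infty,L$. Inclusion is clear. If $A\subseteq C(A')$, then $C(A)$ comes no later than $C(A')$, and Loop follows. Note that $C(\{p_n\})=T_n$ and $C(\{a,b\})=T_\infty$.

Suppose a quantum logic has these values. Put $y_n=P_{\{p_n\}}h$ and $y=P_{\{a,b\}}h$. For $m\ge n$ we have $y_m\in V_{p_n}$, so
\[
\|h-y_m\|^2=\|h-y_n\|^2+\|y_n-y_m\|^2 .
\]
Also $y\in V_{p_n}$, so $\|h-y_n\|\le\|h-y\|$. The numbers $\|h-y_n\|^2$ are thus nondecreasing and bounded, and the displayed identity makes $(y_n)$ a Cauchy sequence. Its limit $z$ lies in $V_a$, $V_b$ and $V_c$, since each of these closed subspaces contains infinitely many terms. Moreover $\|h-z\|\le\|h-y\|$. But $y$ is the unique point of $V_a\cap V_b$ nearest to $h$, so $z=y$. Then $y\in V_c$, which contradicts $c\notin T_\infty$.
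\end{proof}

The restriction $A\mapsto C(A)\cap L_0$ of an L-logic to the subsets of a finite $L_0\subseteq L$ is again an L-logic. So quantum logics do have properties beyond Inclusion and Loop, but any violation of them involves infinitely many words.

\section{Returning to the corpus}

The spaces computed by HAL are special, since their vectors and matrices arise from counts. One might expect them to obey laws that fail in other Hilbert spaces. In the present language they do not.

A \emph{HAL model} is given by a finite corpus and a set $W$ of basis words. Its space is $\mathbb R^W$, each $\ket v$ is the HAL vector of $v$, and each $V_a$ is the range of $S_a$. The symbol $\fa$ does not occur in the corpus. We take the head words and the context words to be distinct vocabulary items.

\begin{theorem}\label{thm:hal}
Fix $l\ge3$. A finite set of statements and negated statements has a model if and only if it has a HAL model.
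\end{theorem}

\begin{proof}
Suppose there is a model, and take the one constructed for Corollary~\ref{cor:sat}. Its table comes from an integer-valued $k$, and we may choose $t$ to be a multiple of $4$. By Theorem~\ref{thm:rep}, the states $x_\sigma$ are then nonnegative rational vectors in some $\mathbb R^W$, and $V_a=\spn\{x_\sigma:a\in C(\sigma)\}$.

Enlarging the space to all of $\mathbb R^W$ changes no state and no $V_A$ with $A$ nonempty, so it affects no statement. Multiplying all states by a common positive number affects none either. We may therefore assume that the entries are integers.

Regard the elements of $W$ as new words, and form a corpus from two kinds of document:
\begin{itemize}
\item for each head word $v\in\Sigma$ and each $w\in W$, take $x_v(w)$ copies of ``$v\ w$'';
\item for each $\sigma\in\Sigma$, each $a\in C(\sigma)$ and each ordered pair $(w,w')\in W^2$, take $x_\sigma(w)x_\sigma(w')$ copies of ``$w\ a\ w'$''.
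\end{itemize}
No document contains $\fa$, because $\fa\in C(\sigma)$ implies $x_\sigma=0$. A head word $v$ occurs only in documents of the first kind, so its HAL vector is $l\,x_v$. A window centred on $a$ is a whole document ``$w\ a\ w'$'', in which the two basis words are at distance two. It contributes $l-1$ to $H[w',w]$. Summing and symmetrizing gives
\[
S_a=2(l-1)\sum_{\sigma\,:\,a\in C(\sigma)}\ket{x_\sigma}\bra{x_\sigma},
\]
whose range is $V_a$. The HAL model is thus the given model with every state multiplied by $l$. The converse is immediate.
\end{proof}

\section{Summary and Outlook}

The proposal of Bruza and Cole was that context effects in practical reasoning can be formalized as quantum collapse. We have shown exactly what this commits one to at the symbolic level, when contexts are projectors. For a single context over a finite language, the commitment is Inclusion and Loop. For sequences of contexts, with strict rules, exclusions and comparisons of strength, it is the calculus built on Shift and Pair Loop. Inference takes polynomial time, and restricting attention to HAL spaces adds no laws. A reasoner can therefore draw the conclusions of collapse without computing any vectors, and any finite body of qualitative data can be tested against the proposal.

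The account has the following limits:
\begin{itemize}
\item Strengths are characterized up to a common power. We have not characterized their exact values, or the models of a prescribed small dimension.
\item Words can be combined by intersection and by succession, but not by span. This restriction has a reason. Fritz~\cite[Theorem~1]{Fri} proved it undecidable whether finitely many statements $V_a\perp V_b$ and $V_{a_1}\vee\cdots\vee V_{a_m}=\mathcal H$ can hold together in some nonzero complex Hilbert space $\mathcal H$. Adding the second kind of statement to our language would therefore destroy decidability.
\item Completeness is for finite sets of statements. Theorem~\ref{thm:leh} shows that infinite languages bring in further laws, and we have not axiomatized these.
\item The corpus of Theorem~\ref{thm:hal} is artificial and may be extremely large. Whether natural text or human judgement obeys laws such as~\eqref{eq:order} is an empirical question which is not addressed here.
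\end{itemize}

Law~\eqref{eq:order} is a convenient place to begin on that last question. It mentions only two contexts, and a single reliable violation would rule out every model of the kind considered here, whatever its dimension and whether its states are pure or mixed.

\end{document}
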